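\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\title{\bf An elementary approach to the radial\\ Chandrasekhar-Hamilton-Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small {\bf Abstract} Bidaut-V\'eron and V\'eron classified the isolated singularities of the radial solutions of $-\Delta u+M|\nabla u|^q=e^u$, where $M>0$, $q>1$, $q\neq2$, and constructed solutions of each type. We give short and self-contained proofs of these results by means of first order differential inequalities. The same arguments give the behaviour at infinity. They also show that for $q>2$ the singular solution of eikonal type is unique in every dimension, which had been proved only in dimension one.}

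\tableofcontents

\section{Introduction}

This article is concerned with the radial solutions of $-\Delta u+M|\nabla u|^q=e^u$ in a punctured ball or in an exterior domain of $\R^N$, that is, with the $C^2$ solutions of
\begin{equation}\label{eq}
-u_{rr}-\frac{N-1}{r}u_r+M|u_r|^q-e^u=0,
\end{equation}
where $M>0$, $q>1$ and $q\neq 2$. Dropping one term of the equation leaves one of three models:\\
- the {\it Emden-Chandrasekhar equation} $-\Delta u=e^u$, solved by $\ln\frac{2(N-2)}{r^2}$ if $N\geq3$ (see \cite{Cha});\\
- the {\it viscous Hamilton-Jacobi equation} $-\Delta u+M|\nabla u|^q=0$;\\
- the {\it eikonal equation} $M|\nabla u|^q=e^u$, solved by $\ln\frac{Mq^q}{r^q}$.\smallskip

Bidaut-V\'eron and V\'eron \cite{BV} proved that every radial singularity follows one of these models, and that each possibility occurs. Non-radial solutions are studied in \cite{BV2}, and the case $M<0$ in \cite{BGV}. We know of no proof of the radial results other than that of \cite{BV}. It relies on a priori estimates obtained by bootstrap and Bernstein methods, on limit sets of asymptotically autonomous systems, on invariant manifolds of systems of order 3, and on a Leighton-type energy. The solution of eikonal type is built there by a phase plane analysis for $N=1$, followed by a comparison between dimensions.

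We prove the six theorems of the introduction of \cite{BV} without these tools, and we keep their lettering. The central ones are the classification (Theorems B and C) and the construction of the solution of eikonal type (Theorem D). We use only Ascoli's theorem and the basic theory of the Cauchy problem.

A solution is called {\it regular} if $u$ has a finite limit at $0$ and $u_r\to0$. For $a\in\R$ we denote by $u_a$ the regular solution with $u_a(0)=a$. We set
$$\kappa=\frac{(N-1)q-N}{q-1}.$$
The first statement concerns the interval of existence.

\begin{mainthm}\label{A}
(1) Let $q>1$ and $N\geq1$. A solution which is decreasing near $0$ extends to $(0,\infty)$, with $u_r<0$ everywhere and $u\to-\infty$ at infinity.

\noindent(2) Let $1<q<2$. If $N\geq2$, every solution extends to $(0,\infty)$. If $N=1$, every solution extends to $\R$ and is symmetric about some point.
\end{mainthm}

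The singularities are described by the next two theorems.

\begin{mainthm}\label{B}
Let $1<q<2$ and $N\geq3$, and let $u$ be a solution on $(0,r_0)$. Then, as $r\to0$,

\noindent(1) either $r^2e^{u}\to2(N-2)$ and $ru_r\to-2$,

\noindent(2) or $u$ is regular,

\noindent(3) or $u\to-\infty$, and more precisely
$$\begin{array}{ll}
r^{N-2}u\to\gamma\ \text{ for some }\gamma<0&\text{if }q<\frac N{N-1},\\[2mm]
r^{N-2}|\ln r|^{N-1}u\to-\frac1{N-2}\left(\frac{N-1}{M}\right)^{N-1}&\text{if }q=\frac N{N-1},\\[2mm]
r^{\frac{2-q}{q-1}}u\to-\frac{q-1}{2-q}\left(\frac\kappa M\right)^{\frac1{q-1}}&\text{if }q>\frac N{N-1}.
\end{array}$$
On $(0,\infty)$ there is exactly one solution of type (1), and there are infinitely many of type (3).
\end{mainthm}

\begin{mainthm}\label{C}
Let $q>2$ and $N\geq2$, and let $u$ be a solution on $(0,r_0)$. Then, as $r\to0$,

\noindent(1) either
\begin{equation}\label{eik}
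r^qe^{u}\to Mq^q\quad\text{and}\quad ru_r\to-q,
\end{equation}
(2) or $u$ is regular,

\noindent(3) or, for some $u_0\in\R$,
\begin{equation}\label{hj}
u(r)=u_0+\frac{q-1}{q-2}\left(\frac\kappa M\right)^{\frac1{q-1}}r^{\frac{q-2}{q-1}}(1+o(1)).
\end{equation}
\end{mainthm}

Both singular behaviours occur. In the next theorem the uniqueness for $N\geq2$ is left open in \cite{BV}, and appears to be new.

\begin{mainthm}\label{D}
Let $q>2$ and $N\geq1$. There is exactly one solution $u^*$ on $(0,\infty)$ which satisfies \eqref{eik} as $r\to0$, and $u_a\to u^*$ in $C^1_{loc}((0,\infty))$ as $a\to\infty$. If $N=1$ the limit is increasing: for every $R>0$ there is $a_R$ such that $a\mapsto u_a(r)$ increases on $[a_R,\infty)$ for all $r\in[0,R]$.
\end{mainthm}

\begin{mainthm}\label{E}
Let $q>2$ and $u_0\in\R$.

\noindent(1) If $N=1$, there is a decreasing solution on $(0,\infty)$ such that, as $r\to0$,
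\begin{equation}\label{hj1}
u(r)=u_0-\frac{q-1}{q-2}\left(\frac1{M(q-1)}\right)^{\frac1{q-1}}r^{\frac{q-2}{q-1}}(1+o(1)).
\end{equation}
(2) If $N\geq2$, there is a solution on $(0,\infty)$, increasing near $0$, which satisfies \eqref{hj}.
\end{mainthm}

At infinity there is a single behaviour for each $q$.

\begin{mainthm}\label{F}
Let $u$ be a solution on $(r_0,\infty)$.

\noindent(1) If $1<q<2$ and $N\geq1$, then \eqref{eik} holds as $r\to\infty$.

\noindent(2) If $q>2$ and $N\geq3$, then $r^2e^u\to2(N-2)$ and $ru_r\to-2$ as $r\to\infty$.
\end{mainthm}

Three monotonicity assertions are worded differently in the introduction of the arXiv version of \cite{BV}. In Theorems \ref{A}(1) and \ref{E}(2) we follow the statements in the body of that paper; indeed no solution increases on a half-line (Lemma \ref{mono}). In Theorem \ref{D} the restriction to large $a$ cannot be removed (Remark \ref{cross}). The non-radial gradient estimates, the Dirichlet problem with a prescribed Dirac mass and the higher order expansions of \cite{BV} are not discussed here.\smallskip

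The simplification comes from four observations.\\
- For a decreasing solution, the slope of $e^{-u/q}$ satisfies a first order equation for which constants are barriers. This gives \eqref{eik} with no prior estimate, and also the compactness of the family $(u_a)$, in all dimensions at once.\\
- For $q<2$, the classical energy of the Emden equation is monotone up to an explicit error, whatever the size of the solution.\\
- Singular solutions of Hamilton-Jacobi type are obtained by solving backwards from a maximum point.\\
- The difference of two solutions which tend to $+\infty$ at $0$ has a nonincreasing energy which vanishes at $0$.\smallskip

Several ingredients are borrowed. Lemma \ref{mono}(i)-(ii), the integration which ends the proof of Proposition \ref{incr}, the system \eqref{sys}, the use of $u$ as a variable when $N=1$, and the idea of obtaining $u^*$ as a limit of regular solutions are in \cite{BV}. That paper also notes that $e^{-u/q}$ reduces the eikonal equation to one with constant right-hand side. It compares $e^u$ with multiples of $|u_r|^q$, following Serrin and Zou \cite{SZ}, and our barriers are a form of this comparison. The angle in Lemma \ref{bound} is Pr\"ufer's, and the energy in Lemma \ref{uniq} is Sonin's function \cite[\S 7.31]{Sz}. For supercritical equations without gradient term, uniqueness of the singular solution and convergence of the regular ones to it are known; see Miyamoto and Naito \cite{MN}.

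\section{Estimates}

Throughout we write $p=-u_r$, so that \eqref{eq} reads
\begin{equation}\label{p}
p_r=e^u-M|p|^q-\frac{N-1}{r}p.
\end{equation}
The Cauchy problem is well posed at any $r>0$. The regular solution $u_a$ is obtained near $0$ by the contraction principle from
$$u=a-\int_0^rp\,ds,\qquad p=r^{1-N}\int_0^rs^{N-1}(e^u-M|p|^q)\,ds,$$
and it satisfies $p_r(0)=e^a/N$. The letters $c$ and $C$ denote positive constants.

\subsection{Monotonicity and global properties}

\begin{lemma}\label{mono}
Let $N\geq1$ and $q>1$, and let $u$ be a solution.

\noindent(i) The derivative $u_r$ vanishes at most once, and it then passes from positive to negative values.

\noindent(ii) If $u_r(r_0)\leq0$, then $u$ extends to $[r_0,\infty)$, $u_r<0$ on $(r_0,\infty)$, and $u\to-\infty$, $u_r\to0$ at infinity.

\noindent(iii) It is impossible that $u_r>0$ on a half-line $[r_0,\infty)$.
\end{lemma}

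\begin{proof}
(i) At a zero of $u_r$ we have $u_{rr}=-e^u<0$.

(ii) By (i), $p>0$ for $r>r_0$. The function $H=e^u+p^2/2$ satisfies $H_r\leq-Mp^{q+1}$. Hence $p$ is bounded, $u$ is global, and $p^{q+1}$ is integrable. Since $H$ and $e^u$ converge at infinity, so does $p$, necessarily to $0$. Then $p_r\to\lim e^u$ by \eqref{p}, which forces $\lim e^u=0$.

(iii) Suppose $z=u_r>0$ on $[r_0,\infty)$; then $z_r\leq Mz^q-e^u$. If $Mz^q\leq e^u/2$ at some point, this inequality persists, because $z$ decreases while it holds and $u$ increases. Then $z_r\leq-c$ and $z$ becomes negative. Otherwise $Mz^q>e^u/2$ everywhere, so $(e^{-u/q})_r\leq-c$ and $e^{-u/q}$ becomes negative. Both conclusions are absurd.
\end{proof}

Assertion (ii) contains Theorem \ref{A}(1). By (i), a solution on $(0,r_0)$ is either increasing or decreasing near $0$.

\subsection{Solutions increasing near the origin}

\begin{prop}\label{incr}
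Let $N\geq2$ and $q>1$. If $u$ is increasing near $0$, then as $r\to0$,
$$u_r\sim\begin{cases}
c\,r^{1-N}\ \text{ for some }c>0&\text{if }q<\frac N{N-1},\\[1mm]
\left(\frac{N-1}{M}\right)^{N-1}(r|\ln r|)^{1-N}&\text{if }q=\frac N{N-1},\\[1mm]
\left(\frac{\kappa}{Mr}\right)^{\frac1{q-1}}&\text{if }q>\frac N{N-1}.
\end{cases}$$
\end{prop}

\begin{proof}
Set $z=u_r>0$ and fix $A>0$. For small $r$, at the points where $z\leq A$,
$$z_r\leq z\left(MA^{q-1}-\frac1r\right)\leq-\frac z{2r}.$$
So, as $r$ decreases, $z$ grows at least like $r^{-1/2}$ until it exceeds $A$, and it never returns to $A$. Thus $z\to\infty$. As $e^u$ is bounded near $0$, we get $e^u=o(z^q)$. With $W=r^{N-1}z$ and $k=(N-1)(q-1)$, the equation becomes
$$(W^{1-q})_r=-(q-1)(M+o(1))r^{-k}.$$
If $k<1$, then $W^{1-q}$ increases to a finite positive limit as $r$ decreases to $0$. If $k=1$, then $W^{1-q}\sim(q-1)M|\ln r|$. If $k>1$, then $W^{1-q}\sim\frac M\kappa r^{1-k}$. These are the three cases of the statement.
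\end{proof}

\begin{prop}\label{back}
Let $N\geq2$, $q>1$, $\delta>0$ and $a\in\R$. The solution with $u(\delta)=a$ and $u_r(\delta)=0$ is defined on $(0,\infty)$, and on $(0,\delta)$ it satisfies
$$0<u_r\leq Z_a(r):=\max\left\{\left(\frac{2e^a}{M}\right)^{\frac1q},\left(\frac{2(N-1)}{Mr}\right)^{\frac1{q-1}}\right\}.$$
\end{prop}

\begin{proof}
For $r>\delta$ apply Lemma \ref{mono}(ii). For $r<\delta$ we have $z=u_r>0$ and $u<a$, so that $z_r>0$ wherever $z>Z_a$. Since $Z_a$ is nonincreasing, the inequality $z>Z_a$ at one point would persist up to $r=\delta$, where $z=0$. Hence $z\leq Z_a$, and $u$ extends to $(0,\delta)$.
\end{proof}

\subsection{Solutions decreasing near the origin}

\begin{lemma}\label{decr}
Let $u$ be decreasing near $0$. Assume that $N\geq2$ and $u$ is bounded near $0$, or that $N\geq3$ and $r^2e^u$ is bounded near $0$. Then
\begin{equation}\label{flux}
0<r^{N-1}p\leq\int_0^rs^{N-1}e^{u}ds.
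\end{equation}
In the first case $u$ is regular.
\end{lemma}

\begin{proof}
The function $r^{N-1}p-\int_0^rs^{N-1}e^uds$ has derivative $-Mr^{N-1}p^q<0$. If it were positive somewhere, we would have $p\geq cr^{1-N}$ near $0$. Then $u$ would be unbounded, and even $u\geq cr^{2-N}$ if $N\geq3$, against the assumption. In the first case \eqref{flux} gives $p\leq Cr$.
\end{proof}

\begin{lemma}\label{bound}
Let $1<q<2$. If $u$ is decreasing near $0$, then $r^2e^u$ is bounded near $0$.
\end{lemma}

\begin{proof}
Young's inequality gives $Mp^q+\frac{N-1}rp\leq\frac{p^2}4+\frac{C_0}{r^2}$ for $r\leq1$. Hence $\zeta=pe^{-u/2}>0$ satisfies
$$\zeta_r=e^{-u/2}\left(p_r+\frac{p^2}2\right)\geq e^{-u/2}\left(e^u+\frac{p^2}4-\frac{C_0}{r^2}\right).$$
Let $R\leq1$ and suppose $R^2e^{u(R)}\geq8C_0$. On $[R/2,R]$ we have $C_0r^{-2}\leq e^u/2$, so that $(\arctan\zeta)_r\geq\frac14e^{u/2}\geq\frac14e^{u(R)/2}$. Integration yields $\frac R8e^{u(R)/2}\leq\frac\pi2$. Therefore $R^2e^{u(R)}\leq\max\{8C_0,16\pi^2\}$ in all cases.
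\end{proof}

\begin{lemma}\label{uniq}
Let $q>2$ and $N\geq1$, or $1<q<2$ and $N\geq3$. Put $m=\max\{2,q\}$ and let $\ell>0$. There is at most one solution such that $r^me^u\to\ell$ and $ru_r\to-m$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $u$ and $\tilde u$ be two such solutions. Set $v=u-\tilde u$ and $U^\theta=\tilde u+\theta v$. Near $0$,
$$v_{rr}+bv_r+hv=0,\qquad b=\frac{N-1}r+Mq\int_0^1|U^\theta_r|^{q-1}d\theta,\qquad h=\int_0^1e^{U^\theta}d\theta.$$
The function $S=v^2+v_r^2/h$ satisfies
$$S_r=-\left(2b+\frac{h_r}h\right)\frac{v_r^2}{h}.$$
As $r\to0$ we have $rh_r/h\to-m$, while $rb\to\infty$ if $q>2$ and $rb\to N-1\geq2$ if $q<2$. Hence $S_r\leq0$ near $0$. Moreover $v\to0$, $rv_r\to0$ and $r^mh\to\ell$ with $m\geq2$, so that $S\to0$. Since $S\geq0$, it vanishes near $0$, and $u=\tilde u$.
\end{proof}

\section{Two differential systems}

In this section $u$ is a decreasing solution, and $\omega$ stands for $0$ or $\infty$.

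\subsection{The Emden-Chandrasekhar variables}

Let $N\geq3$ and $K=2(N-2)$. In the variable $t=\ln r$, the functions $x=r^2e^u$ and $\Phi=rp>0$ satisfy
\begin{equation}\label{sys}
x_t=x(2-\Phi),\qquad\Phi_t=x-(N-2)\Phi-Me^{(2-q)t}\Phi^q.
\end{equation}
The energy
$$E=\frac{(\Phi-2)^2}2+x-K-K\ln\frac xK$$
is nonnegative, vanishes only at $(K,2)$, and has compact sublevel sets in $(0,\infty)\times\R$. Its derivative is
$$E_t=-(N-2)(\Phi-2)^2+Me^{(2-q)t}\Phi^q(2-\Phi).$$
Since $\Phi^q(2-\Phi)\leq2^{q+1}$ for all $\Phi\geq0$, we obtain
\begin{equation}\label{energy}
\left(E-\lambda e^{(2-q)t}\right)_t\leq-(N-2)(\Phi-2)^2,\qquad\lambda=\frac{2^{q+1}M}{2-q}.
\end{equation}

\begin{lemma}\label{emden}
Let $N\geq3$. Assume that $q<2$ and $\omega=0$, or that $q>2$ and $\omega=\infty$. Then, as $r\to\omega$, either $(x,\Phi)\to(K,2)$, or $\omega=0$ and $E\to\infty$.
\end{lemma}

\begin{proof}
In both cases $e^{(2-q)t}\to0$. By \eqref{energy}, $E$ has a limit, which is finite if $\omega=\infty$. Suppose that it is finite. Then $x$, $\Phi$ and $\Phi_t$ are bounded and $(\Phi-2)^2$ is integrable in $t$, whence $\Phi\to2$. So $x-K\ln x$ converges. As $s\mapsto s-K\ln s$ takes each value at most twice, the continuous function $x$ converges to some $x_0$. Finally $\Phi_t\to x_0-K$, which forces $x_0=K$.
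\end{proof}

\subsection{The eikonal variables}

Let $N\geq1$. By \eqref{p}, the positive functions $w=e^{-u/q}$ and $y=pw$ satisfy
\begin{equation}\label{wy}
qw_r=y,\qquad wy_r=w^{2-q}(1-My^q)+\frac{y^2}q-(N-1)\frac{yw}r.
\end{equation}
We apply to this system the following barrier principle.

\begin{lemma}\label{barrier}
Let $f$ and $g$ be $C^1$ near $\omega$, with $g_r>0$ and $|g|\to\infty$ at $\omega$, and let $L\in\R$. Assume that $f_r\leq-g_r$ at every point near $\omega$ where $f\geq L$. If $\omega=0$, assume also that $f$ is bounded from above. Then $f<L$ near $\omega$.
\end{lemma}

\begin{proof}
The function $f$ can cross the level $L$ only downwards. So, if the conclusion fails, $f\geq L$ in a whole neighbourhood of $\omega$, and $f+g$ is nonincreasing there. This gives $f\to+\infty$ if $\omega=0$, and $f\to-\infty$ if $\omega=\infty$. Both are excluded.
\end{proof}

\begin{lemma}\label{eikonal}
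Let $N\geq1$. Assume that $q>2$, $\omega=0$ and $u\to\infty$ at $0$, or that $q<2$ and $\omega=\infty$. Then \eqref{eik} holds as $r\to\omega$.
\end{lemma}

\begin{proof}
In the first case $w\to0$. In the second case $w\to\infty$ and $p\to0$, by Lemma \ref{mono}(ii). In both cases $w^{2-q}\to\infty$. We show that $y\to M^{-1/q}$.

\step{Step 1: Upper bound.} Fix $A>M^{-1/q}$ and put $\mu=M-A^{-q}>0$. Since $y^2=p^{2-q}w^{2-q}y^q$, at the points where $y\geq A$ we have
$$wy_r\leq-\left(\mu-\frac{p^{2-q}}q\right)w^{2-q}y^q.$$
At these points $p^{2-q}$ is small near $\omega$, because $p\geq A/w$ in the first case and $p\to0$ in the second. Hence, near $\omega$,
\begin{equation}\label{upper}
y\geq A\ \Longrightarrow\ wy_r\leq-y^q.
\end{equation}
We note for later use that if $q>2$, then \eqref{upper} holds for every decreasing solution at all points where $w\leq w_0$, with $w_0>0$ depending only on $A$, $M$ and $q$.

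The inequality in \eqref{upper} reads $f_r\leq-g_r$ with $f=\frac{y^{2-q}}{2-q}$ and $g=q\ln w$. Here $f$ is an increasing function of $y$, and it is negative if $q>2$. Lemma \ref{barrier} gives $y<A$ near $\omega$. Integrating $qw_r=y$, we deduce that $w\leq Cr$ near $\omega$.

\step{Step 2: Lower bound.} Fix $0<B<M^{-1/q}$. Near $\omega$, at the points where $y\leq B$,
$$wy_r\geq w^{2-q}(1-MB^q)-(N-1)BC\geq1,$$
and so $y_r\geq\frac1{Cr}$. Lemma \ref{barrier}, with $f=-y$ and $g=C^{-1}\ln r$, gives $y>B$ near $\omega$.

\smallskip
Thus $y\to M^{-1/q}$, and $w/r\to M^{-1/q}/q$ by integration. Since $r^qe^u=(r/w)^q$ and $ru_r=-ry/w$, this is \eqref{eik}.
\end{proof}

\section{Isolated singularities when $1<q<2$}

In this section $N\geq3$ and we prove Theorem \ref{B}.

\subsection{Singular behaviour}

If $u$ is increasing near $0$, we obtain (3) by integrating the equivalents of Proposition \ref{incr}. If $u$ is decreasing and bounded near $0$, it is regular by Lemma \ref{decr}.

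Suppose now that $u$ is decreasing and unbounded near $0$. By Lemma \ref{bound}, $x$ is bounded, and \eqref{flux} gives
\begin{equation}\label{Phi}
0<\Phi\leq\frac1{N-2}\sup_{0<s\leq r}s^2e^{u(s)}.
\end{equation}
If (1) fails, then $E\to\infty$ by Lemma \ref{emden}. As $x$ and $\Phi$ are bounded, this means that $x\to0$, and then $\Phi\to0$ by \eqref{Phi}. Hence $x_t\geq x$ near $t=-\infty$, so that $x\leq Cr$. Using \eqref{Phi} again we find $p\leq C$. Then $u$ is bounded, a contradiction. \qed

\subsection{Existence of singular solutions}

The solutions of Proposition \ref{back} are increasing near $0$, hence of type (3). They are pairwise distinct, since $\delta$ is their only critical point and $a$ is their maximum.

For type (1), consider the solution with $(x,\Phi)=(K,2)$ at $t=-n$. By Lemma \ref{mono}(ii) it exists and is decreasing for all $t\geq-n$. By \eqref{energy} it satisfies there
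$$E(t)\leq\lambda e^{(2-q)t}.$$
By Ascoli's theorem, a subsequence converges locally uniformly, as $n\to\infty$, to a solution of \eqref{sys} which satisfies the same inequality on $\R$. This solution tends to $(K,2)$ as $t\to-\infty$, so it is of type (1). It is unique by Lemma \ref{uniq}. \qed

\section{Isolated singularities when $q>2$}

\subsection{Singular behaviour}

\begin{proof}[Proof of Theorem \ref{C}]
Here $q>2\geq\frac N{N-1}$. If $u$ is increasing near $0$, Proposition \ref{incr} shows that $u_r$ is integrable at $0$, and \eqref{hj} follows. If $u$ is decreasing and bounded near $0$, it is regular by Lemma \ref{decr}. If it is decreasing and unbounded, \eqref{eik} holds by Lemma \ref{eikonal}.
\end{proof}

\begin{remark}\label{N1}
The case $N=1$ is just as short. Lemma \ref{eikonal} still applies if $u\to\infty$. Otherwise $e^u$ is bounded near $0$ and $p-\int_0^re^uds$ is nonincreasing, so that $p$ has a limit in $(-\infty,\infty]$ at $0$. If this limit is finite, $u$ is $C^1$ up to $0$. If it is infinite, then $(p^{1-q})_r=(q-1)(M-e^up^{-q})\to(q-1)M$, which gives \eqref{hj1}.
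\end{remark}

\subsection{Existence and uniqueness of the solution of eikonal type}

\begin{proof}[Proof of Theorem \ref{D}]
Uniqueness follows from Lemma \ref{uniq}.

\step{Step 1: Uniform bounds.} Take $A=2M^{-1/q}$, let $w_0$ be the constant introduced after \eqref{upper}, and put $\rho=qw_0/(2A)$. Consider $u=u_a$ with $e^{-a/q}\leq w_0/2$. Since $y(0)=0$, \eqref{upper} prevents $y$ from reaching $A$ as long as $w\leq w_0$. As $qw_r=y$, it follows that
\begin{equation}\label{wup}
y\leq A\quad\text{and}\quad w\leq e^{-a/q}+\frac{Ar}q\leq w_0\qquad\text{on }[0,\rho].
\end{equation}
Choose $\varepsilon>0$ with $M(\varepsilon\rho)^q\leq\frac12$ and $2N\varepsilon<w_0^{1-q}$. Then $y_r(0)=w(0)^{1-q}/N>\varepsilon$. At a point of $(0,\rho]$ where $y=\varepsilon r$, \eqref{wy} would give
$$y_r\geq\tfrac12w_0^{1-q}-(N-1)\varepsilon>\varepsilon.$$
Therefore $y\geq\varepsilon r$ and $w\geq\varepsilon r^2/(2q)$ on $[0,\rho]$.

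\step{Step 2: Convergence.} By Step 1 and the equation, $u_a$ is bounded in $C^2_{loc}((0,\rho])$ as $a\to\infty$. So every sequence $a_n\to\infty$ has a subsequence along which $u_{a_n}$ converges in $C^1_{loc}((0,\rho])$ to a solution $u^*$. This solution is nonincreasing, and $e^{-u^*/q}\leq Ar/q$ by \eqref{wup}. By Lemma \ref{mono} it extends to a decreasing solution on $(0,\infty)$, and by Lemma \ref{eikonal} it satisfies \eqref{eik}. By uniqueness the whole family converges. Continuous dependence on the data at $r=\rho$ extends the convergence to $C^1_{loc}((0,\infty))$.

\step{Step 3: Monotonicity when $N=1$.} Let $u=u_a$, $\varphi=\partial u_a/\partial a$ and $b=Mqp^{q-1}$. We must show that $\varphi>0$ on $[0,R]$ for large $a$. Both $\varphi$ and $p$ solve
$$\mathcal Lv:=v_{rr}+bv_r+e^uv=0,$$
with $\varphi(0)=1$, $\varphi_r(0)=0$, $p(0)=0$ and $p_r(0)=e^a$. The function $\psi=e^{2(u-a)}$ has the same initial data as $\varphi$, and
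$$\mathcal L\psi=\left(4p^2-2(q-1)Mp^q-e^u\right)\psi\leq(C-e^u)\psi.$$
By \eqref{wup} there is $\sigma\in(0,R)$ such that $\mathcal L\psi<0$ on $[0,\sigma]$ for all large $a$. Put $B(r)=\int_0^rb\,ds$. Then $\left(e^B(\varphi_r\psi-\varphi\psi_r)\right)_r=-e^B\varphi\mathcal L\psi$, so $\varphi/\psi$ increases on $[0,\sigma]$ as long as $\varphi>0$. Hence $\varphi\geq\psi>0$ on $[0,\sigma]$.

On $[\sigma,R]$ the functions $u$, $p$ and $1/p$ are bounded uniformly for large $a$, by Step 2. In particular $(\varphi/p)(\sigma)\geq ce^{-2a}$. Since $q>2$ we have $b\geq4p-C$, whence $B\geq4(a-u)-Cr$. The Wronskian identity $p_r\varphi-p\varphi_r=e^{a-B}$ then gives
$$\left(\frac\varphi p\right)_r=-\frac{e^{a-B}}{p^2}\geq-Ce^{-3a}\quad\text{on }[\sigma,R].$$
Thus $\varphi/p\geq ce^{-2a}-CRe^{-3a}>0$ on $[\sigma,R]$ for large $a$.
\end{proof}

\begin{remark}\label{cross}
In general the sequence $(u_n)_{n\geq1}$ is not increasing on all of $(0,\infty)$. For $N=1$ and $M=0$ we have $u_a=a-2\ln\cosh(e^{a/2}r/\sqrt2)$, so that $u_2(r_1)<u_1(r_1)$ for some large $r_1$. By continuous dependence this inequality persists for small $M>0$.
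\end{remark}

\subsection{Existence of singular solutions of Hamilton-Jacobi type}

\begin{proof}[Proof of Theorem \ref{E}]
(1) Let $\eta(u)$ be the local solution of the $C^1$ Cauchy problem
$$\frac{d\eta}{du}=(q-2)\left(e^u|\eta|^{\frac q{q-2}}-M\right),\qquad\eta(u_0)=0.$$
It is positive for $u<u_0$ close to $u_0$. The relation $r=\int_u^{u_0}\eta(s)^{\frac1{q-2}}ds$ defines a decreasing function $u(r)$ for small $r>0$, with $p=\eta^{-\frac1{q-2}}$. Differentiation gives $p_r=e^u-Mp^q$, so $u$ is a solution. Since $u\to u_0$ and $p\to\infty$ at $0$, Remark \ref{N1} yields \eqref{hj1}. By Lemma \ref{mono}(ii), $u$ extends to a decreasing solution on $(0,\infty)$.

(2) As $q>2$, the function $Z_{u_0+1}$ of Proposition \ref{back} is integrable at $0$. Choose $\delta$ with $\int_0^\delta Z_{u_0+1}\,dr\leq1$. For $a\in[u_0,u_0+1]$ let $u$ be the solution given by that proposition. Its limit at $0$ is $a-\int_0^\delta u_r\,dr$, which is continuous in $a$ by dominated convergence. This limit is less than $u_0$ for $a=u_0$, and at least $u_0$ for $a=u_0+1$. So it equals $u_0$ for some $a$, and \eqref{hj} follows from Proposition \ref{incr}.
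\end{proof}

\section{Behaviour of solutions in an exterior domain}

\begin{proof}[Proof of Theorem \ref{F}]
By Lemma \ref{mono}(iii) and (ii), $u$ is decreasing near infinity. Assertion (1) is then Lemma \ref{eikonal}, and assertion (2) is Lemma \ref{emden}, both with $\omega=\infty$.
\end{proof}

\section{Globality of the solutions when $1<q<2$}

\begin{proof}[Proof of Theorem \ref{A}(2)]
Suppose that the maximal interval has a finite end point, which is positive if $N\geq2$. Let $s=\pm r$ increase towards it, and put $z=u_s$. Near the end point $z$ has a constant sign, and
$$z_s=M|z|^q-e^u+\beta z$$
with $\beta$ bounded. It suffices to show that $z$ is bounded, for then $u$ can be continued.

If $z<0$, then $H=e^u+z^2/2$ satisfies $H_s\leq CH$, and $z$ is bounded. If $z>0$, then
$$z_s\leq Cz(1+z)^{q-1}-e^u.$$
Hence $\left((1+z)^{2-q}\right)_s\leq Cu_s$, and $z$ is bounded by a power of $2+|u|$. This concludes if $u$ is bounded. If $u\to\infty$, the term $e^u$ dominates in the inequality above, so $z_s<0$ near the end point and $z$ is again bounded.

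Finally let $N=1$. Lemma \ref{mono}(iii), applied to $u(r)$ and to $u(-r)$, shows that $u_r$ vanishes at some point $r_1$. By uniqueness for the Cauchy problem, $u(2r_1-r)=u(r)$.
\end{proof}

\end{document}
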